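# A short proof of the higher connectivity of the Morse complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scoville and Zaremsky proved that if a finite simplicial complex has a vertex of degree $d$, then its Morse complex is $(d-2)$-connected. We prove this with one count and one link–deletion induction. The same method gives their other two main theorems. It also strengthens their bound for graphs and extends it to all dimensions.

## 1. Introduction

Let $\Delta$ be a finite simplicial complex with at least one edge. Degrees and neighbours refer to its $1$-skeleton. A *pair* $(\sigma,\tau)$ consists of a simplex $\tau$ and a nonempty codimension-one face $\sigma$ of $\tau$. A *closed path* is a cyclic sequence of pairs $(\sigma_i,\tau_i)$ in which each $\sigma_{i+1}$ is a codimension-one face of $\tau_i$ other than $\sigma_i$. A *gradient field* is a set of pairs that uses no simplex twice and contains no closed path. The *Morse complex* $\mathcal M(\Delta)$ of Chari and Joswig [CJ] is the simplicial complex whose faces are the gradient fields.

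### Previous results

The main theorem of Scoville and Zaremsky is the following.

**Theorem A** [SZ, Theorem 2.7]. *If $\Delta$ has a vertex of degree $d$, then $\mathcal M(\Delta)$ is $(d-2)$-connected.*

The bound is sharp for complete graphs, by a computation of Kozlov [K]. Their other two main results are these.

**Theorem B** [SZ, Theorem 4.3]. *If $\Delta$ is a graph with $e$ edges, and $D$ is the maximum degree of its Hasse diagram, then $\mathcal M(\Delta)$ is $(\lceil e/D\rceil-2)$-connected.*

Here $D$ is the larger of $2$ and the maximum degree of $\Delta$.

**Theorem C** [SZ, Theorem 5.4]. *Suppose $\Delta$ has no isolated vertices. Then $\mathcal M(\Delta)$ is connected if and only if $\Delta$ is not an edge. It is simply connected if and only if $\Delta$ is none of: an edge, two disjoint edges, a path with three edges, a $3$-cycle, or a $2$-simplex.*

The only earlier proof of Theorem A that I know is the original one, which is also the source cited in the recent paper [S]. It takes the $d$ pairs pointing at the given vertex, computes all intersections of their stars, and applies the Nerve Lemma to show that the union of these stars is contractible. It then shows that this union contains the $(d-2)$-skeleton, using an auxiliary flag complex, a uniqueness lemma for cycles, and a case analysis with subcases.

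The original proof of Theorem B uses Kőnig's theorem, the Belk–Forrest groundedness theorem, Bestvina–Brady Morse theory, and an induction over relative Morse complexes. The original proof of Theorem C also uses Bestvina–Brady Morse theory.

A related bound comes from matroid theory. For a connected graph on $n$ vertices, $\mathcal M(\Delta)$ is an intersection of two matroids. The bound of Aharoni and Berger [AB] (see also [BG, Theorem 5.1]) then shows that its reduced homology vanishes through degree $\lceil (n-1)/2\rceil-2$.

### What is new

We give a shorter and more elementary proof of Theorem A. We keep the choice of $d$ pairs from [SZ]. The new step is a direct count of those that can be added to a given gradient field. It needs no auxiliary flag complex, cycle lemma or subcases, and a short induction replaces the Nerve Lemma.

A different choice of pairs gives the following theorem, which to my knowledge is new.

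**Theorem D.** *If $\Delta$, of any dimension, has $n$ non-isolated vertices, then $\mathcal M(\Delta)$ is $(\lceil n/2\rceil-2)$-connected.*

Theorem B follows at once, and Theorem C reduces to seven small examples. No result of [SZ] is used. The complete proof of Theorem A is Section 2.

## 2. Proof of Theorem A

Every complex contains the empty face. As usual, $(-1)$-connected means nonempty as a space, and being $k$-connected is no condition when $k\le-2$.

We use one standard fact from topology: *attaching a cone to a $k$-connected complex along a $(k-1)$-connected subcomplex gives a $k$-connected complex.* This is clear for $k\le0$. For $k\ge1$ it follows from the van Kampen, Mayer–Vietoris and Hurewicz theorems.

The following lemma is a finite form of the familiar "bad simplex" argument (compare [HV, Section 2]).

**Lemma.** *Let $K$ be a finite simplicial complex, $A$ a set, and $k$ an integer. For each face $W$ disjoint from $A$, including the empty face, put*
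$$K_W=\{B\subseteq A : W\cup B\in K\}.$$
*If every $K_W$ is $(k-|W|)$-connected, then $K$ is $k$-connected.*

*Proof.* Induct on the number of vertices of $K$ outside $A$. If there are none, then $K=K_\emptyset$. Otherwise let $x$ be such a vertex, let $X$ be the subcomplex of faces not containing $x$, and let $Y$ be the link of $x$. We have $X_W=K_W$ and $Y_W=K_{W\cup\{x\}}$, so by induction $X$ is $k$-connected and $Y$ is $(k-1)$-connected. Finally, $K$ is $X$ with a cone attached along $Y$. ∎

Following [K, CJ], we view a vertex–edge pair $(v,vw)$ as an *arrow* $v\to w$ with *tail* $v$. All pairs in a closed path have the same dimensions. So, by definition, a set $B$ of arrows can be added to a gradient field $W$ exactly when:

- **(a)** the arrows of $W\cup B$ contain no directed cycle;
- **(b)** no two arrows of $W\cup B$ have the same tail;
- **(c)** no arrow of $B$ lies on an edge that $W$ pairs with a triangle.

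Condition (a) includes cycles $v\to w\to v$, which use the edge $vw$ twice.

**Proof of Theorem A.** Let $u$ have degree $d$. We apply the Lemma with $K=\mathcal M(\Delta)$, with $k=d-2$, and with $A$ the set of the $d$ arrows into $u$.

Fix a gradient field $W$ disjoint from $A$. Follow its arrows from $u$ until they stop, at a vertex $r$ (possibly $r=u$). From the $d+1$ vertices consisting of $u$ and its neighbours, cross out

1. the vertex $r$,
2. the tail of each arrow of $W$, and
3. each $v$ such that $W$ pairs $uv$ with a triangle.

Apart from $r$, we cross out at most one vertex per pair of $W$, so at least $d-|W|$ vertices survive. The vertex $u$ does not survive, since it is either $r$ or a tail. Let $F\subseteq A$ be the set of arrows from the survivors to $u$.

No arrow of $A\setminus F$ can be added to $W$, as it would violate (a), (b) or (c), respectively. On the other hand, all of $F$ can be added at once. Conditions (b) and (c) hold by construction. Condition (a) holds because a new cycle would pass through $u$, whereas the path from $u$ still stops at $r$.

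Thus $K_W$ is the full simplex on $F$. If $|W|<d$, this simplex is nonempty and hence contractible. If $|W|\ge d$, the Lemma requires nothing of $K_W$. So $\mathcal M(\Delta)$ is $(d-2)$-connected. ∎

## 3. Proofs of Theorems D and B

**Proof of Theorem D.** Choose one arrow out of each non-isolated vertex, and let $A$ be the set of these $n$ arrows. We apply the Lemma with $K=\mathcal M(\Delta)$ and $k=\lceil n/2\rceil-2$. Fix a gradient field $W$ disjoint from $A$. We may assume $|W|<n/2$, since otherwise nothing is required. Let $F\subseteq A$ be the vertex set of $K_W$.

The field $W$ uses at most $|W|$ edges, and these have at most $2|W|$ endpoints. An arrow whose tail is not one of these endpoints can be added to $W$, by (a)–(c). Hence
$$|F|\ge n-2|W|.$$

Each arrow of $F$ can be added to $W$ on its own, and these arrows have distinct tails, so $W\cup F$ satisfies (b) and (c). By (b), its directed cycles are pairwise disjoint. Let $C_1,\dots,C_m$ be their intersections with $F$. Each $C_j$ has at least two elements, since no single arrow of $F$ creates a cycle with $W$. Therefore $m\le |F|/2$.

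The faces of $K_W$ are exactly the subsets of $F$ that contain no $C_j$. If some arrow of $F$ lies in no $C_j$, then $K_W$ is a cone. Otherwise $K_W$ is the join of the boundaries of the simplices $C_1,\dots,C_m$. This is a sphere of dimension $|F|-m-1$, so it is $(|F|-m-2)$-connected, and
$$|F|-m-2\ \ge\ \lceil |F|/2\rceil-2\ \ge\ k-|W|.$$
In both cases the hypothesis of the Lemma holds. ∎

**Proof of Theorem B.** Summing degrees gives $2e\le nD$, so $n/2\ge e/D$. Apply Theorem D. ∎

**Corollary.** *If $\Delta$, of any dimension, has $e$ edges, then $\mathcal M(\Delta)$ is $(\lceil\sqrt e\,\rceil-2)$-connected.*

*Proof.* If $d$ is the maximum degree, then $e\le d\cdot n/2$, so $\max(d,n/2)\ge\sqrt e$. Apply Theorems A and D. ∎

For graphs this is [SZ, Corollary 4.4]. It shows that connectivity tends to infinity with the number of edges, in all dimensions. We do not claim the quantitative bound proposed in [SZ, Conjecture 2.8] for higher-dimensional complexes.

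## 4. Proof of Theorem C

Let $\Delta$ have $n$ vertices, none isolated. If $n=2$, then $\Delta$ is an edge and $\mathcal M(\Delta)$ is two points. If $n\ge3$, then $\mathcal M(\Delta)$ is connected by Theorem D.

By Theorems D and A, $\mathcal M(\Delta)$ is simply connected if $n\ge5$ or if some vertex has degree at least $3$. In the remaining cases $n$ is $3$ or $4$, and the $1$-skeleton is a disjoint union of paths and cycles. There are six such complexes.

For four of them, $\mathcal M(\Delta)$ has dimension at most $2$ and the following face numbers.

| $\Delta$ | vertices | edges | triangles | $\chi(\mathcal M(\Delta))$ |
|---|---|---|---|---|
| two disjoint edges | 4 | 4 | 0 | $0$ |
| path with three edges | 6 | 10 | 4 | $0$ |
| $3$-cycle | 6 | 9 | 0 | $-3$ |
| $2$-simplex | 9 | 21 | 9 | $-3$ |

A simply connected finite complex of dimension at most $2$ has $\chi=1+b_2\ge1$, so none of these four is simply connected.

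If $\Delta$ is the path with two edges, then $\mathcal M(\Delta)$ is a path with three edges, which is contractible.

Finally, let $\Delta$ be the $4$-cycle. Its Hasse diagram is an $8$-cycle, so we may label the eight pairs cyclically by $\mathbb Z/8$. The gradient fields are the subsets with no two consecutive elements, except for $\{0,2,4,6\}$ and $\{1,3,5,7\}$. The proper subsets of these two sets form two disjoint $2$-spheres. Every other face lies in one of the eight triangles $\{i,i+3,i+6\}$. These triangles form an annulus that meets each sphere in one of its two boundary circles. By van Kampen's theorem, the union is simply connected. ∎

**Remark.** Theorem D is sharp for every $n\ge2$. Adding a disjoint edge to $\Delta$ increases $n$ by $2$ and suspends $\mathcal M(\Delta)$. Start from an edge, whose Morse complex has $\tilde H_0\ne0$, or from a $3$-cycle, whose Morse complex has $\tilde H_1\ne0$. Adding disjoint edges then gives, for each $n$, a Morse complex with nonzero reduced homology in degree $\lceil n/2\rceil-1$.
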